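\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the equivalence of disjunction and existence properties in modal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\NS}{\mathbb{N}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\LB}{\mathcal{L}_A(\Box)}
\newcommand{\B}{\mathrm{B}}
\newcommand{\DB}{\Delta(\mathrm{B})}
\newcommand{\SB}{\Sigma(\mathrm{B})}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\MDP}{\mathrm{MDP}}
\newcommand{\MEP}{\mathrm{MEP}}
\newcommand{\num}[1]{\overline{#1}}
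\newcommand{\pair}[1]{\langle #1 \rangle}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi and Okuda proved that the $\SB$-disjunction property, the $\SB$-existence property, the $\B$-existence property and weak $\SB$-soundness coincide for recursively enumerable extensions of $\PA(\K)$ that do not prove $\Box\bot$.
We give a short proof of this theorem from two lemmas.
The first collects the finitely many facts that make a $\SB$ formula true under a single box.
The second bounds an existential quantifier by means of a recursively inseparable pair.
No fixed point lemma or provability predicate is needed.
We also recover the equivalence of the modal disjunction property, the modal existence property and $\SB$-soundness over $\PA(\KF)$.
\end{abstract}

\section{Introduction}

The \textit{disjunction property} ($\DP$) of a theory says that every provable disjunction of sentences has a provable disjunct.
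The \textit{existence property} ($\EP$) says that every provable existential sentence has a provable numerical instance.
Friedman (\cite{Fri75}) showed that the two are equivalent for recursively enumerable (r.e.) extensions of Heyting arithmetic.
For consistent r.e.~extensions of Peano arithmetic $\PA$, Guaspari (\cite{Gua79}) showed that their restrictions to $\Sigma_1$ formulas are both equivalent to $\Sigma_1$-soundness.
In Shapiro's epistemic arithmetic (\cite{Sha85}), the corresponding notions are the modal disjunction property ($\MDP$) and the modal existence property ($\MEP$).
Their equivalence for r.e.~extensions of that theory is due to Friedman and Sheard (\cite{FS89}).

Kurahashi and Okuda (\cite{KO}) brought the classical and the modal results together.
They considered the class $\B$ of boxed formulas and modal analogues $\DB$ and $\SB$ of $\Delta_0$ and $\Sigma_1$.
Their main theorem concerns r.e.~extensions $T$ of $\PA(\K)$ with $T \nvdash \Box\bot$.
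For such $T$, each of $\B$-$\EP$, $\SB$-$\EP$, $\SB$-$\DP$ and weak $\SB$-soundness is equivalent to the conjunction of $\DB$-$\DP$ and $(\SB,\Sigma_1)$-$\DP$ (\cite[Theorems 5.10 and 6.19]{KO}).

Their proof has two substantial parts.
The passage from the disjunction properties to $\B$-$\EP$ goes through $\Sigma_1$-soundness and disjunctive correctness, and uses a double fixed point followed by a fixed point in the modal language.
The passage from $\B$-$\EP$ to $\SB$-$\EP$ uses a normal form theorem, two syntactic transformations and three lemmas about them.
Both parts depend on formalized $\Sigma_1$-completeness, and weak $\SB$-soundness takes a further induction.

Our purpose is to replace each part by one short lemma.
Lemma \ref{Cert} says that a $\SB$ formula provably implies $\exists u\, \Box(\text{$u$ is a certificate for the formula})$.
One application of $\B$-$\EP$ then gives a standard certificate, and so gives weak $\SB$-soundness directly.
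Certificates are finite sets, coded so that singleton and union are \textit{terms}.
Since terms may be substituted under $\Box$, formalized $\Sigma_1$-completeness need not be proved first.
Lemma \ref{Bound} obtains a bound for a provable existential statement in one step, without first proving $\Sigma_1$-soundness.

Several ingredients are borrowed.
Removing outermost boxes and moving choices to an outer quantifier is the idea behind the two transformations of \cite{KO}.
The induction in Lemma \ref{Cert} is modeled on Buchholz's schematic proof of formalized $\Sigma_1$-completeness (see \cite{Kur20}), combined with the use principle of recursion theory.
Bounding a quantifier by witness comparison goes back to \cite{Fri75}, and the sentences in Lemma \ref{Bound} are patterned on the fixed points in \cite[Proposition 4.7]{KO}.
Using inseparable sets in place of self-reference is a classical device (see \cite{Kle50,Smo78}).
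No result of \cite{KO} is assumed below.

Section \ref{Sec:MA} fixes the theories.
Section \ref{Sec:Classes} introduces the classes of formulas and constructs certificates.
Section \ref{Sec:Main} proves the main theorem, and Section \ref{Sec:K4} deduces the characterization of $\MDP$ over $\PA(\KF)$.

\section{Theories of modal arithmetic}\label{Sec:MA}

We use the framework of \cite{KO}.
The language $\LB$ extends $\LA = \{0, S, +, \times, \leq, =\}$ by the operator $\Box$.
The theory $\PA(\K)$ consists of $\PA$, the logical and induction axioms for all $\LB$-formulas, and the universal closures of $\Box(\varphi \to \psi) \to (\Box\varphi \to \Box\psi)$.
Adding the universal closures of $\Box\varphi \to \Box\Box\varphi$ gives $\PA(\KF)$.
The identity axioms are assumed only for atomic formulas.
The axiom $\forall x \varphi(x) \to \varphi(t)$ is available for every $\LA$-term $t$ substitutable for $x$, even when $x$ occurs under $\Box$.

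All $\LB$-theories have the rules of modus ponens, generalization and necessitation.
Hence every extension of $\PA(\K)$ is closed under the following rule, where $n \geq 0$ and free variables are allowed:
\begin{equation}\tag{RK}
	\frac{\varphi_1 \land \cdots \land \varphi_n \to \psi}{\Box\varphi_1 \land \cdots \land \Box\varphi_n \to \Box\psi}.
\end{equation}

We write $\NS$ for the standard model and $\num{n}$ for the numeral of $n$.
We take the following textbook facts for granted (see \cite{HP93} for the first two).
\begin{itemize}
	\item $\PA$ proves every true $\Sigma_1$ sentence, and every r.e.~set is defined in $\NS$ by a formula $\exists x\, \delta$ with $\delta \in \Delta_0$.
	\item A relation given by primitive recursion, including course-of-values recursion, has an $\LA$-definition for which $\PA$ proves the recursion and correctly decides every numerical instance.
	\item There are disjoint r.e.~sets $X$ and $Y$ such that every recursive set containing $X$ meets $Y$ (Kleene \cite{Kle50}).
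\end{itemize}

The next proposition is \cite[Proposition 2.1]{KO}, and we recall its proof.

\begin{prop}\label{Id}
$\PA(\K)$ proves $x = y \to \Box\, x = y$, and it proves $x = y \to (\varphi(x) \leftrightarrow \varphi(y))$ for every $\LB$-formula $\varphi$.
\end{prop}
\begin{proof}
Let $E(x,y)$ be $x = y \to \Box\, x = y$.
We have $E(0,0)$ by necessitation, and $E(0,Sy)$ and $E(Sx,0)$ vacuously.
Also $E(x,y) \to E(Sx,Sy)$, by the injectivity of $S$ and (RK).
So $\forall y E(x,y)$ follows by induction on $x$, with an induction on $y$ in both the base and the step.
The second claim follows by induction on $\varphi$, using (RK) and the first claim when $\varphi$ is boxed.
\end{proof}

In particular, a quantifier bounded by a closed term can be expanded in $\PA(\K)$ into a finite conjunction or disjunction of numerical instances.

\section{$\SB$ formulas and their certificates}\label{Sec:Classes}

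\begin{definition}[\cite{KO}]\label{Classes}
$\B$ is the class of formulas $\Box\varphi$.
$\DB$ is the closure of $\Delta_0 \cup \B$ under $\land$, $\lor$, $\forall x < t$ and $\exists x < t$.
$\SB$ is the closure of $\Sigma_1 \cup \B$ under $\land$, $\lor$, $\forall x < t$ and $\exists x$.
Here $t$ is an $\LA$-term not containing $x$.
\end{definition}

Note that $\DB \subseteq \SB$.
Call a formula \textit{basic} if it is built from equations and boxed formulas by $\land$, $\lor$, $\forall x < t$ and $\exists x$.
Every $\SB$ formula can be made basic by replacing its $\Sigma_1$ constituents with $\PA$-equivalent ones.
Indeed, push negations inward, write $\bot$ as $0 = S0$, and express $s \leq t$, $\neg\, s \leq t$ and $s \neq t$ by means of $\lor$ and formulas of the forms $\exists z (a + z = b)$ and $\exists z(a + Sz = b)$.

We next code finite sets.
Let $\pair{x,y}$ be the term $(x+y)^2 + x + 1$.
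Provably in $\PA$, this pairing is injective and exceeds both arguments.
Longer tuples are formed by iteration, and $\pair{i,\vec{x}}$ has first component $\num{i}$.
Define the terms
\[
	\{x\} :\equiv \pair{0,x}, \qquad u \cup v :\equiv \pair{Su,v}.
\]
By recursion on $w$, let $z \in w$ hold if and only if either $w = \{z\}$, or $w = u \cup v$ for some $u, v < w$ with $z \in u$ or $z \in v$.
Then $\PA$ proves
\begin{equation}\label{Sets}
	z \notin 0, \qquad z \in \{x\} \leftrightarrow z = x, \qquad z \in u \cup v \leftrightarrow z \in u \lor z \in v.
\end{equation}

\begin{definition}[Certificates]\label{DefCert}
Fix a basic formula $\varphi$ and a new variable $u$.
List the outermost occurrences of boxed formulas in $\varphi$ as $\Box\psi_1(\vec{x}_1), \ldots, \Box\psi_k(\vec{x}_k)$, with all free variables shown.
For each formula $\chi$ in the construction of $\varphi$, define an $\LA$-formula $\chi^u$ as follows:
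\begin{enumerate}
	\item $(s = t)^u :\equiv s = t$ and $(\Box\psi_i(\vec{x}_i))^u :\equiv \pair{i,\vec{x}_i} \in u$;
	\item $(\cdot)^u$ commutes with $\land$, $\lor$ and $\forall x < t$;
	\item $(\exists x \chi)^u :\equiv \exists x < u\, \chi^u$.
\end{enumerate}
With new variables $\vec{y}_i$, let
\[
	\Theta(u) :\equiv \bigwedge_{1 \leq i \leq k} \forall \vec{y}_i \bigl( \pair{i,\vec{y}_i} \in u \to \psi_i(\vec{y}_i) \bigr),
\]
which is $0 = 0$ if $k = 0$.
\end{definition}

Thus $\varphi^u$ says that $\varphi$ can be verified with witnesses below $u$ from the boxed facts listed in $u$, and $\Theta(u)$ asserts those facts without their boxes.
The only free variable of $\Theta(u)$ is $u$.

\begin{lem}\label{Cert}
For any basic formula $\varphi$, $\PA(\K) \vdash \varphi \to \exists u\, \Box(\Theta(u) \land \varphi^u)$.
\end{lem}
\begin{proof}
For an $\LA$-formula $A(u)$, possibly with other free variables, write $[A]$ for $\exists u\, \Box(\Theta(u) \land A(u))$.
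Call $A$ \textit{monotone} if $\PA \vdash A(u) \lor A(v) \to A(u \cup v)$.
Since $u \cup v$ exceeds $u$ and $v$ and contains their elements, $x < u$ and all the formulas $\chi^u$ are monotone.
We have the following rule.
\begin{itemize}
	\item[$(\ast)$] If $A$ and $B$ are monotone and $\PA \vdash A \land B \to C$, then $\PA(\K) \vdash [A] \land [B] \to [C]$.
\end{itemize}
Indeed, by (\ref{Sets}) and monotonicity, $\Theta(u) \land A(u)$ and $\Theta(v) \land B(v)$ together provably imply $\Theta(u \cup v) \land C(u \cup v)$.
Apply (RK), and take the term $u \cup v$ as the witness for $[C]$.

We show $\PA(\K) \vdash \chi \to [\chi^u]$ by induction along the construction of $\varphi$.
\begin{itemize}
	\item For $s = t$, take the witness $0$.
	The sentence $\Theta(0)$ is provable, and $s = t \to \Box\, s = t$ holds by Proposition \ref{Id}.

	\item For $\Box\psi_i(\vec{x}_i)$, take the term $w :\equiv \{\pair{i,\vec{x}_i}\}$.
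	By (\ref{Sets}), the injectivity of pairing and Proposition \ref{Id}, $\psi_i(\vec{x}_i)$ provably implies $\Theta(w) \land \pair{i,\vec{x}_i} \in w$.
	Now apply (RK).

	\item The cases of $\land$ and $\lor$ follow from $(\ast)$, with $A \equiv B$ in the case of $\lor$.

	\item For $\exists x \chi$, first note that $[x < u]$ is provable.
	A witness is $\{\pair{0,x}\}$, which exceeds $x$ and satisfies $\Theta$ vacuously, since the indices $i$ start at $1$.
	So the induction hypothesis and $(\ast)$ give $\chi \to [\exists x < u\, \chi^u]$, and $x$ is not free in the consequent.

	\item For $\forall x < t\, \chi(x)$, let $y$ be new.
	We prove $(\forall x < y\, \chi) \to [\forall x < y\, \chi^u]$ in $\PA(\K)$ by induction on $y$, and then substitute $t$ for $y$.
	For $y = 0$, take the witness $0$.
	For the step, assume $\forall x < Sy\, \chi$.
	The two induction hypotheses give $[\forall x < y\, \chi^u]$ and $[\chi^u(y)]$.
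	Both bracketed formulas are monotone, so $(\ast)$ gives $[\forall x < Sy\, \chi^u]$. \qedhere
\end{itemize}
\end{proof}

\section{$\SB$-$\DP$, $\SB$-$\EP$ and weak $\SB$-soundness}\label{Sec:Main}

\begin{definition}[\cite{KO}]\label{Props}
Let $T$ be an $\LB$-theory, and let $\Gamma$ and $\Gamma'$ be classes of formulas.
\begin{itemize}
	\item $T$ has \textit{$(\Gamma,\Gamma')$-$\DP$} if $T \vdash \varphi \lor \psi$ implies $T \vdash \varphi$ or $T \vdash \psi$, for all sentences $\varphi \in \Gamma$ and $\psi \in \Gamma'$.
	When $\Gamma = \Gamma'$, this is called \textit{$\Gamma$-$\DP$}.
	\item $T$ has \textit{$\Gamma$-$\EP$} if $T \vdash \exists x \varphi(x)$ implies $T \vdash \varphi(\num{n})$ for some $n$, for all $\varphi(x) \in \Gamma$ with at most $x$ free.
	\item Write $\NS \models_T \varphi$ if $\varphi$ is true in $\NS$ when each outermost subformula $\Box\psi(x_1,\ldots,x_r)$ is read as the relation
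	\[
		\{(n_1,\ldots,n_r) \mid T \vdash \Box\psi(\num{n_1},\ldots,\num{n_r})\}.
	\]
	$T$ is \textit{weakly $\SB$-sound} if $\NS \models_T \varphi$ for every $T$-provable $\SB$ sentence $\varphi$.
\end{itemize}
\end{definition}

For r.e.~$T$, the condition $\NS \models_T \varphi$ is the condition $\NS \models \rho_T(\varphi)$ of \cite{KO}, where the displayed relation is expressed by a provability predicate.

\begin{lem}\label{Bound}
Let $T$ be a consistent r.e.~extension of $\PA(\K)$ with $(\SB,\Sigma_1)$-$\DP$, and let $\xi(x)$ be a $\SB$ formula with at most $x$ free.
If $T \vdash \exists x \xi(x)$, then $T \vdash \exists x \leq \num{p}\, \xi(x)$ for some $p$.
\end{lem}
\begin{proof}
Let $X$ and $Y$ be Kleene's sets, defined in $\NS$ by $\exists x\, \alpha(e,x)$ and $\exists y\, \beta(e,y)$ respectively, where $\alpha, \beta \in \Delta_0$.
For each number $e$, define a $\SB$ sentence $\tau_e$ and a $\Sigma_1$ sentence $\sigma_e$ by
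\begin{align*}
	\tau_e & :\equiv \exists x \bigl( (\xi(x) \lor \alpha(\num{e},x)) \land \forall y < x\, \neg\beta(\num{e},y) \bigr), \\
	\sigma_e & :\equiv \exists y \bigl( \beta(\num{e},y) \land \forall x \leq y\, \neg\alpha(\num{e},x) \bigr).
\end{align*}
To see that $T \vdash \tau_e \lor \sigma_e$, argue in $T$.
If no $y$ satisfies $\beta(\num{e},y)$, then any $x$ with $\xi(x)$ witnesses $\tau_e$.
Otherwise, take the least such $y$.
Either $y$ witnesses $\sigma_e$, or some $x \leq y$ satisfies $\alpha(\num{e},x)$ and so witnesses $\tau_e$.

By $(\SB,\Sigma_1)$-$\DP$, at least one of $\tau_e$ and $\sigma_e$ appears in a fixed recursive enumeration of the theorems of $T$.
Hence the set $Z$ of those $e$ for which $\tau_e$ is the first of the two to appear is recursive.

If $e \in X$, then $e \notin Y$, so $\PA \vdash \alpha(\num{e},\num{n}) \land \forall y < \num{n}\, \neg\beta(\num{e},y)$ for some $n$.
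Then $\PA \vdash \neg\sigma_e$, and $e \in Z$ because $T$ is consistent.
Thus $X \subseteq Z$, and so there is some $e \in Z \cap Y$.
For this $e$ we have $T \vdash \tau_e$ and, since $e \in Y \setminus X$,
\[
	\PA \vdash \beta(\num{e},\num{p}) \land \forall x \leq \num{p}\, \neg\alpha(\num{e},x)
\]
for some $p$.
Provably in $T$, any witness $x$ of $\tau_e$ therefore satisfies $x \leq \num{p}$ and $\xi(x)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Kurahashi and Okuda]\label{Main}
For any r.e.~extension $T$ of $\PA(\K)$ with $T \nvdash \Box\bot$, the following are equivalent:
\begin{enumerate}
	\item $T$ has $\DB$-$\DP$ and $(\SB,\Sigma_1)$-$\DP$.
	\item $T$ has $\B$-$\EP$.
	\item $T$ has $\SB$-$\EP$.
	\item $T$ has $\SB$-$\DP$.
	\item $T$ is weakly $\SB$-sound.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$:
Suppose $T \vdash \exists x \Box\psi(x)$.
Since $T \nvdash \Box\bot$, $T$ is consistent.
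By Lemma \ref{Bound} and Proposition \ref{Id}, $T \vdash \Box\psi(\num{0}) \lor \cdots \lor \Box\psi(\num{p})$ for some $p$.
Repeated use of $\DB$-$\DP$ gives a provable disjunct.

$(2 \Rightarrow 5)$:
Let $\varphi$ be a $T$-provable $\SB$ sentence.
We may assume that $\varphi$ is basic, since the rewriting described after Definition \ref{Classes} affects neither provability nor $\models_T$.
By Lemma \ref{Cert} and $\B$-$\EP$, there is a number $m$ such that
\[
	T \vdash \Box(\Theta(\num{m}) \land \varphi^{\num{m}}).
\]
The sentence $\varphi^{\num{m}}$ is built from equations and $\in$ by connectives and bounded quantifiers, so $\PA$ decides it correctly.
If it were false, (RK) would give $T \vdash \Box\bot$.
Hence $\NS \models \varphi^{\num{m}}$.

Whenever $\pair{i,\vec{n}} \in m$, the sentence $\Theta(\num{m})$ provably implies $\psi_i(\vec{\num{n}})$, and so $T \vdash \Box\psi_i(\vec{\num{n}})$ by (RK).
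Now $\varphi$ is obtained from $\varphi^{\num{m}}$ by replacing each $\pair{i,\vec{x}_i} \in \num{m}$ with $\Box\psi_i(\vec{x}_i)$ and each $\exists x < \num{m}$ with $\exists x$.
All these occurrences are positive, so $\NS \models_T \varphi$.

$(5 \Rightarrow 3, 4)$:
If a $\SB$ formula holds at $\vec{n}$ in the sense of $\models_T$, then $T$ proves its instance at $\vec{\num{n}}$.
This is $\Sigma_1$-completeness for $\Sigma_1$ formulas, and it holds by definition for boxed formulas.
It is preserved by $\land$, $\lor$ and $\exists x$, and also by $\forall x < t$ in view of Proposition \ref{Id}.
By Clause 5, a provable existential $\SB$ sentence has an instance that is true in the sense of $\models_T$, and a provable disjunction of $\SB$ sentences has such a disjunct.
That instance or disjunct is then provable.

$(3 \Rightarrow 2)$ and $(4 \Rightarrow 1)$:
These hold because $\B$, $\DB$ and $\Sigma_1$ are contained in $\SB$.
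\end{proof}

\begin{remark}
Recursive enumerability is used only to compute the set $Z$.
So Clauses 2, 3 and 5 are equivalent for every extension $T$ of $\PA(\K)$ with $T \nvdash \Box\bot$.
All five are equivalent if such a $T$ is r.e.~relative to an oracle that computes no set separating $X$ from $Y$.
\end{remark}

\begin{remark}
The coding of finite sets deals with a point that also arises in the original argument: a bounded universal quantifier may need a different witness for each value of its variable.
In the arXiv version of \cite{KO}, Definition 5.7 uses one tuple of witnesses for all values, and Lemma 5.8 as stated there fails for $\forall y < \num{2}\, \exists z < \num{2}\, (z = y \land \Box\, 0 = 0)$.
The proof above shows that the theorem is unaffected.
\end{remark}

\section{$\MDP$ and $\SB$-soundness}\label{Sec:K4}

A theory $T$ has $\MDP$ if $T \vdash \Box\varphi \lor \Box\psi$ implies $T \vdash \varphi$ or $T \vdash \psi$, for all sentences $\varphi$ and $\psi$.
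It has $\MEP$ if $T \vdash \exists x \Box\varphi(x)$ implies $T \vdash \varphi(\num{n})$ for some $n$, for all $\varphi(x)$ with at most $x$ free.
The notion of \textit{$\SB$-soundness} is defined like weak $\SB$-soundness, with $T \vdash \psi(\num{n_1},\ldots,\num{n_r})$ in place of $T \vdash \Box\psi(\num{n_1},\ldots,\num{n_r})$.
This corresponds to the translation $\pi_T$ of \cite{KO}.

Formalized $\SB$-completeness (\cite[Theorem 3.5]{KO}) follows from Lemma \ref{Cert}.

\begin{prop}\label{Compl}
For any $\SB$ formula $\varphi$, $\PA(\KF) \vdash \varphi \to \Box\varphi$.
\end{prop}
\begin{proof}
By (RK), we may assume that $\varphi$ is basic.
Let $\varphi_+$ result from replacing each outermost $\Box\psi_i$ with $\Box\Box\psi_i$.
By positivity, $\PA(\KF) \vdash \varphi \to \varphi_+$.
Lemma \ref{Cert} applied to $\varphi_+$ gives $\varphi_+ \to \exists u\, \Box(\Theta_+(u) \land \varphi^u)$, where $\Theta_+$ is $\Theta$ with $\Box\psi_i$ in place of $\psi_i$.
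By positivity again, $\Theta_+(u) \land \varphi^u \to \varphi$ is provable, and (RK) completes the proof.
\end{proof}

\begin{thm}[{Kurahashi and Okuda \cite[Corollaries 5.12 and 6.20]{KO}}]
For any consistent r.e.~extension $T$ of $\PA(\KF)$, the following are equivalent:
\begin{enumerate}
	\item $T$ has $\MDP$.
	\item $T$ has $\MEP$.
	\item $T$ is $\SB$-sound.
\end{enumerate}
\end{thm}
\begin{proof}
Under each clause, $T \vdash \Box\psi$ implies $T \vdash \psi$ for every sentence $\psi$: apply the clause to $\Box\psi \lor \Box\psi$, to $\exists x \Box\psi$, or to $\Box\psi$, respectively.
The converse implication is necessitation.
So we may assume that $T \vdash \Box\psi$ if and only if $T \vdash \psi$, for every sentence $\psi$.

Then $T \nvdash \Box\bot$, and the three clauses are equivalent to $\B$-$\DP$, $\B$-$\EP$ and weak $\SB$-soundness, respectively.
Moreover, $\B$-$\DP$ is equivalent to $\SB$-$\DP$.
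One direction holds because $\B \subseteq \SB$.
For the other, if $T \vdash \varphi \lor \psi$ for $\SB$ sentences $\varphi$ and $\psi$, then $T \vdash \Box\varphi \lor \Box\psi$ by Proposition \ref{Compl}, so $T \vdash \varphi$ or $T \vdash \psi$.
The result now follows from Theorem \ref{Main}.
\end{proof}

\end{document}
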